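\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\newcommand{\CC}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[Monomial Jacobian ideals]{An elementary classification of power series\\ with monomial Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
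By a theorem of Epure and Schulze, a convergent power series whose extended Jacobian ideal is monomial becomes a sum of monomials in disjoint variables after a coordinate change.
We give a short proof from first principles.

The combinatorial step is a pigeonhole argument.
It shows that the normal form can be read off from a matching of the minimal generators of the ideal with variables.

The analytic step integrates one explicit vector field.
The Euler homogeneity that it requires is checked term by term.
\end{abstract}

\maketitle

\section{Introduction}

Let $\O=\CC\{\bx\}$ be the ring of convergent power series in $\bx=x_1,\dots,x_n$, with maximal ideal $\mm$ and partial derivatives $\partial_j=\partial/\partial x_j$.
The singular locus of the hypersurface germ given by $0\ne f\in\mm$ is cut out by the \emph{extended Jacobian ideal}
\[
\tilde\J_f=\ideal{f,\partial_1f,\dots,\partial_nf}\unlhd\O.
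\]
The series $\varphi(f)$, where $\varphi$ is a $\CC$-algebra automorphism of $\O$, are said to be \emph{right equivalent} to $f$.
The chain rule gives
\begin{equation}\label{chain}
\tilde\J_{\varphi(f)}=\varphi(\tilde\J_f).
\end{equation}

For isolated singularities, and for many others, $\tilde\J_f$ determines the hypersurface up to isomorphism (see \cite{MY82,GH85}).
One may therefore hope to classify the hypersurfaces for which this ideal has a simple shape.
Call an ideal \emph{monomial} if it is generated by monomials in some system of local coordinates.
Hauser and Schicho raised the following question (see \cite[Prob.~2*]{HS11}).

\begin{prb}[Hauser--Schicho]
For which $f$ is $\tilde\J_f$ monomial?
\end{prb}

\begin{dfn}
A \emph{Thom--Sebastiani polynomial} is a sum of one or more non-constant monomials, no two of which have a variable in common.
\end{dfn}

\begin{exa}\label{first}
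For $g=x_1^3+x_2^2x_3^2$ we have $\tilde\J_g=\ideal{x_1^2,\ x_2x_3^2,\ x_2^2x_3}$.
\end{exa}

After the squarefree case had been treated in Epure's thesis (see \cite{Epu20}), Epure and Schulze gave the complete answer (see \cite[Thm.~1.10]{ES22}; item numbers refer to the arXiv version).

\begin{thm}[Epure--Schulze]\label{main}
Let $0\ne f\in\mm$.
Then $\tilde\J_f$ is monomial if and only if the right equivalence class of $f$ contains a Thom--Sebastiani polynomial.
\end{thm}

Their proof has three parts.
First, $f$ is shown to be strongly Euler homogeneous, that is, $f\in\mm\tilde\J_f$.
This is deduced from a theorem on quasihomogeneous singular loci, which rests on isosingular loci, analytic gradings and an argument of Xu and Yau (see \cite{Eph78,SW73,XY96}).
Second, a Thom--Sebastiani polynomial $g$ with the same ideal is built one monomial at a time, by an exchange procedure in a transversal matroid.
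Third, a Mather--Yau-type theorem, proved using coherent sheaves, shows that $f$ and $g$ are right equivalent.

We keep this plan, but need only linear algebra and the basic theory of ordinary differential equations to carry it out.
The first part shrinks to the opening lines of the proof of Lemma~\ref{match}.
The main new point is Proposition~\ref{comb}, which replaces the second part.
The minimal generators $m_1,\dots,m_r$ of $\tilde\J_f$ are matched with variables $x_1,\dots,x_r$ once and for all, and then no exchanges are needed: apart from the quadratic ones, any two of the products $x_im_i$ are automatically equal or coprime.
In the third part (see Proposition~\ref{flow}), a determinant takes the place of the sheaves.

Besides the plan, two ideas are taken from \cite{ES22}.
One is to obtain a matching from a basis of $\tilde\J_f/\mm\tilde\J_f$ (see \cite[Rem.~2.2]{ES22}).
The other is to apply the classical homotopy method along a path in the complex line through $f$ and $g$ (see \cite[Thm.~3.4]{ES22}, and also \cite{MY82} and \cite[\S9.1]{dJP00}).
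No result of these papers is assumed below.

\smallskip

The proof also identifies the monomial ideals that occur.
A criterion of a different kind, valid for arbitrary ideals, is due to Olmedo Rodrigues (see \cite[Thm.~3.12]{OR22}).

\begin{cor}\label{crit}
A nonzero ideal $\I\unlhd\O$ generated by monomials in $\bx$ equals $\tilde\J_f$ for some $f\in\mm$ if and only if one can assign pairwise different variables $x_{i(m)}$ to its minimal monomial generators $m$ such that all partial derivatives of each $x_{i(m)}m$ lie in $\I$.
\end{cor}

\section{Matched generators}\label{s:comb}

In this section, we recover a Thom--Sebastiani polynomial from the generators of the ideal.
We write $[n]=\{1,\dots,n\}$.
Monomials are taken in the variables $\bx$ and have coefficient $1$; the constant $1$ counts as a monomial.

Let $0\ne\I\unlhd\O$ be generated by monomials.
Its \emph{minimal generators} $m_1,\dots,m_r$ are the finitely many monomials of $\I$ that are minimal for divisibility.
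A series lies in $\I$ if and only if each monomial occurring in it is divisible by some $m_i$.
(For sufficiency, sort the terms by the first $m_i$ dividing them; subseries of a convergent series converge.)
The same criterion applies to $\mm\I$.
Hence $m_1,\dots,m_r$ form a basis of $\I/\mm\I$, and the coordinates of $h\in\I$ in this basis are the coefficients of $m_1,\dots,m_r$ in $h$.

\begin{dfn}\label{matched}
The numbered minimal generators $m_1,\dots,m_r$ of $\I$ are \emph{matched} if $r\le n$ and, for all $i\in[r]$, $j\in[n]$ and monomials $c$,
\begin{equation}\label{H}
m_i=cx_j\implies cx_i\in\I.
\end{equation}
Equivalently, $r\le n$ and all partial derivatives of each $x_im_i$ lie in $\I$.
\end{dfn}

\begin{lem}\label{match}
Let $0\ne f\in\mm$, and assume that $\I=\tilde\J_f$ is generated by monomials.
Then $f\in\mm\I$.
Moreover, the variables and the minimal generators can be numbered such that $m_1,\dots,m_r$ are matched and $\partial_1f,\dots,\partial_rf$ form a basis of $\I/\mm\I$.
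\end{lem}

\begin{proof}
Let $w$ be a monomial occurring in $f$.
If $x_j\mid w$, then $w/x_j$ occurs in $\partial_jf\in\I$.
Thus,
\begin{equation}\label{term}
x_j\mid w\implies w/x_j\in\I.
\end{equation}
As $w\ne1$, this gives $w\in\mm\I$.
So $f\in\mm\I$, and $\partial_1f,\dots,\partial_nf$ span $\I/\mm\I$.

In particular $r\le n$, and we number the variables such that $\partial_1f,\dots,\partial_rf$ form a basis.
The $r\times r$ matrix whose $(i,k)$ entry is the coefficient of $m_k$ in $\partial_if$ is then invertible.
Some term in the expansion of its determinant is nonzero, and we number the generators such that it is the diagonal term.
Then $m_i$ occurs in $\partial_if$, that is, $x_im_i$ occurs in $f$.
Now \eqref{H} is \eqref{term} for $w=x_im_i$.
\end{proof}

The next two examples show what to expect of the products $x_im_i$.

\begin{exa}\label{second}
In Example~\ref{first}, the generators are matched in the order listed.
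The products $x_im_i$ are $x_1^3$, $x_2^2x_3^2$ and $x_2^2x_3^2$, and the distinct ones add up to $g$.

For $f=x_1x_2+x_2x_3+x_3x_1$ we have $\tilde\J_f=\mm$.
Here $(m_1,m_2,m_3)=(x_2,x_3,x_1)$ is matched, but the products $x_im_i$ overlap.
Renumbering such that $m_i=x_i$ leads to $x_1^2+x_2^2+x_3^2$.
\end{exa}

Generators of degree one turn out to be the only source of overlaps.

\begin{prp}\label{comb}
Let $m_1,\dots,m_r$ be matched minimal generators of $\I$.
After renumbering those of degree one among themselves, the sum $g$ of the distinct monomials among $x_1m_1,\dots,x_rm_r$ is a Thom--Sebastiani polynomial in $x_1,\dots,x_r$, and
\[
\partial_ig\in\CC^*\cdot m_i\quad\text{for all }i\in[r].
\]
In particular, $g\in\mm\I$ and $\tilde\J_g=\I$.
\end{prp}

\begin{proof}
For each monomial $c$, put
\[
V_c:=\{j\in[n]\mid cx_j\text{ is a minimal generator of }\I\},
\]
and define an injective map $\sigma_c\colon V_c\to[r]$ by $m_{\sigma_c(j)}=cx_j$.

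\smallskip\noindent
\emph{Step 1: $\sigma_c$ is a permutation of $V_c$.}
Since $V_c$ is finite, it suffices to show that $\sigma_c(V_c)\subseteq V_c$.
We use induction on $\deg c$.
Let $m_i=cx_j$.
Then $cx_i\in\I$ by \eqref{H}, while $c\notin\I$ by minimality of $m_i$.
A minimal generator dividing $cx_i$ therefore has the form $c'x_i$ with $c'\mid c$, and so $i\in V_{c'}$.
If $c'\ne c$, then by induction $i=\sigma_{c'}(k)$ for some $k$.
This means $cx_j=m_i=c'x_k$, which is impossible for degree reasons.
Hence $i\in V_c$.

\smallskip\noindent
\emph{Step 2: If $c\ne1$, then $|V_c|\le2$.}
Fix a variable $x_l$ dividing $c$.
For $j\in V_c$ put $d:=cx_j/x_l$.
Then $dx_l$ is a minimal generator, that is, $l\in V_d$.
By Step~1, $l\le r$ and $m_l=dx_k$ for some $k$.
Thus,
\[
x_lm_l/c=x_jx_k.
\]
The left-hand side does not depend on $j$, so there are at most two values of $j$.

\smallskip\noindent
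\emph{Step 3: Construction of $g$.}
By Step~1 for $c=1$, we can renumber the generators of degree one such that $\sigma_1$ is the identity.
The other $\sigma_c$ are unchanged, and they permute at most two elements.
So every $\sigma_c$ is its own inverse, which says that
\[
m_i=cx_j\implies j\le r\ \text{ and }\ m_j=cx_i.
\]
For $u_i:=x_im_i$ it follows that
\[
x_j\mid u_i\implies j\le r\ \text{ and }\ u_j=u_i,
\]
the case $j=i$ being trivial.
Hence the $u_i$ involve only $x_1,\dots,x_r$, and two of them that share a variable $x_j$ both equal $u_j$.
So $g$ is a Thom--Sebastiani polynomial, and $u_i$ is its only monomial involving $x_i$.
Therefore $\partial_ig=\partial_iu_i\in\CC^*\cdot m_i$.
\end{proof}

\begin{rmk}
For the quadric $f$ in Example~\ref{second}, no Thom--Sebastiani polynomial made of monomials of $f$ has extended Jacobian ideal $\mm$.
So the inclusion of supports $F'\subseteq F$ stated in \cite[Prop.~2.4]{ES22} cannot always be achieved in the presence of quadratic terms.
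Theorem~\ref{main} is not affected.
\end{rmk}

\section{Right equivalence by a flow}\label{s:flow}

In this section, we construct the coordinate change.
Fix $1\le r\le n$, and write $\nabla h$ for the column vector with entries $\partial_1h,\dots,\partial_rh$.

\begin{prp}\label{flow}
Let $f,g\in\O$, and suppose that
\[
\nabla f=A\cdot\nabla g,\qquad f-g=b\cdot\nabla g,
\]
where $A$ is an $r\times r$ matrix over $\O$ with $A(\mathbf0)$ invertible, and $b$ is a row vector with entries in $\mm$.
Then $f$ and $g$ are right equivalent.
\end{prp}

\begin{proof}
With $E$ the identity matrix and $t\in\CC$, put
\[
H(\bx,t):=(1-t)g+tf,\qquad M(\bx,t):=(1-t)E+tA.
\]
Then $\nabla H=M\cdot\nabla g$, so wherever $M$ is invertible,
\begin{equation}\label{transport}
\partial_tH=f-g=bM^{-1}\cdot\nabla H.
\end{equation}
The polynomial $\det M(\mathbf0,t)$ is nonzero at $t=0$ and $t=1$.
Choose a smooth path $\gamma\colon[0,1]\to\CC$ from $0$ to $1$ that misses its finitely many roots.
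By compactness, $M(\bx,\gamma(s))$ is invertible for all $s\in[0,1]$ and all $\bx$ in a fixed neighborhood of $\mathbf0$.
There we consider the differential equation
\[
\frac{d}{ds}(x_1,\dots,x_r)=-\gamma'(s)\,b(\bx)\,M(\bx,\gamma(s))^{-1},\qquad
\frac{dx_j}{ds}=0\quad\text{for }j>r.
\]
Its right-hand side is smooth, holomorphic in $\bx$, and zero for $\bx=\mathbf0$.
So the constant $\mathbf0$ is a solution on $[0,1]$.
By the standard theorem on dependence on initial values, the solution $\Phi_s(\bx)$ starting at any $\bx$ near $\mathbf0$ exists on all of $[0,1]$ and is holomorphic in $\bx$.
Solving backwards inverts $\Phi_1$, which is therefore a biholomorphic germ fixing $\mathbf0$.
By \eqref{transport},
\[
\frac d{ds}H(\Phi_s(\bx),\gamma(s))=\gamma'(s)\bigl(\partial_tH-bM^{-1}\cdot\nabla H\bigr)=0.
\]
Comparing $s=1$ with $s=0$ gives $f\circ\Phi_1=g$.
\end{proof}

\section{Monomial Jacobian ideals}

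In this section, we assemble the results of \S\ref{s:comb} and \S\ref{s:flow}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g$ be a Thom--Sebastiani polynomial.
Each $\partial_jg$ is a scalar multiple of a monomial, and $g$ lies in the ideal that they generate.
So $\tilde\J_g$ is monomial, and by \eqref{chain} the same holds for every series right equivalent to $g$.

Conversely, let $\I=\tilde\J_f$ be monomial.
By \eqref{chain}, we may assume that it is generated by monomials in $\bx$.
Number the variables and the minimal generators as in Lemma~\ref{match}, and let $g$ be the Thom--Sebastiani polynomial of Proposition~\ref{comb}.
The entries of $\nabla g$ are the minimal generators of $\I$, up to nonzero scalars.
Hence $\nabla f=A\cdot\nabla g$ for a matrix $A$ over $\O$.
The matrix $A(\mathbf0)$ is invertible, because the entries of $\nabla f$ and of $\nabla g$ form two bases of $\I/\mm\I$.
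Since $f,g\in\mm\I$, we also have $f-g=b\cdot\nabla g$ for a row vector $b$ with entries in $\mm$.
By Proposition~\ref{flow}, $f$ is right equivalent to $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crit}]
The condition says that the minimal generators of $\I$ can be matched after renumbering the variables.
It is necessary by Lemma~\ref{match} and sufficient by Proposition~\ref{comb}.
\end{proof}

\end{document}
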